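\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Idl}{\operatorname{Idl}}
\newcommand{\Op}{\operatorname{O}}
\newcommand{\Cont}{\operatorname{C}}
\newcommand{\thick}{\operatorname{thick}}

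\title[Realizing spaces in noncommutative TTG]{Realizing spaces in noncommutative tensor triangular geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The space that classifies the thick two-sided ideals of a rigid monoidal triangulated category is quasicompact and sober, and has a basis of quasicompact open sets. We prove that every such space of weight at most $\aleph_1$ occurs, which is a noncommutative counterpart of Hochster's theorem. We also prove that the bound is optimal: there is such a space of weight $\aleph_2$ whose open sets do not form the lattice of ideals of any monoidal triangulated category, rigid or not.

The categories we construct are crossed products. They come from a realization theorem for group actions on Stone spaces, which does not involve triangulated categories.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

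Tensor triangular geometry attaches to a triangulated category with a compatible tensor product a space that classifies its ideals. When the tensor product is symmetric, we know which spaces appear. Balmer's spectrum \cite{Balmer} is always a spectral space, and by the theorems of Hochster \cite{Hochster} and Thomason \cite{Thomason} every spectral space is the spectrum of a rigid category, namely of the perfect complexes over a commutative ring.

The spectrum was extended to arbitrary monoidal triangulated categories by Buan, Krause and Solberg \cite{BKS} and by Nakano, Vashaw and Yakimov \cite{NVY}. Much subsequent work gives conditions under which it behaves as in the symmetric case; see \cite{MR,Rowe,DM}. It does not always do so, as Huang and Vashaw showed with a crossed product \cite[Example~7.7]{HV}. De Deyn and Miller \cite[Theorem~A]{DM}, extending \cite[Theorem~6.4.5]{GS}, proved that semiprime ideals are nevertheless always classified by the open sets of a space $\Spc(\cat K)^{\nu}$. This is the set of prime ideals, with the supports of objects as a basis of open sets. In this paper we take up the converse problem of which spaces occur.

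The following class of spaces is the natural candidate. Our conventions on categories are in Subsection~\ref{ss:setting}.

\begin{definition}\label{d:semispectral}
A topological space is \emph{semispectral} if it is quasicompact and sober and its quasicompact open sets form a basis. Its \emph{weight} is the least cardinality of a basis.
\end{definition}

Unlike for spectral spaces, the intersection of two quasicompact open sets need not be quasicompact. If $\cat K$ is rigid, then $\Spc(\cat K)^{\nu}$ is semispectral (Proposition~\ref{p:rigid}). Our first result says that there is no other constraint up to weight $\aleph_1$.

\begin{maintheorem}\label{t:A}
Let $X$ be a semispectral space of weight at most $\aleph_1$.
\begin{enumerate}
\item For every field $k$, there is a rigid, idempotent complete, $k$-linear monoidal triangulated category $\cat K$ with
\[
\Spc(\cat K)^{\nu}\simeq X .
\]
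It can be chosen so that every exact triangle splits.
\item For every rigid monoidal triangulated category $\cat T$, there are a rigid monoidal triangulated category $\cat K$, an exact monoidal functor $\cat T\to\cat K$, and a homeomorphism
\[
\Spc(\cat K)^{\nu}\simeq X\times\Spc(\cat T)^{\nu}.
\]
\end{enumerate}
\end{maintheorem}

We give two illustrations.

\begin{example}\label{e:lattice}
Consider a complete lattice with at most $\aleph_1$ compact elements. By Theorem~\ref{t:A}, it is the lattice of ideals of a rigid monoidal triangulated category if and only if it is distributive and algebraic and its greatest element is compact. This covers the lattice of two-sided ideals of every unital von Neumann regular ring of cardinality at most $\aleph_1$.
\end{example}

\begin{example}\label{e:double}
In the situation of Theorem~\ref{t:A}(1), the supports of objects are exactly the quasicompact open subsets of $X$. So we also know $\Spc(\cat K)$ with the topology of \cite{NVY}, for which the supports form a basis of closed sets. Take $X=\NN\cup\{\infty_0,\infty_1\}$, a convergent sequence with its limit doubled. The supports $\{m\in\NN\mid m\ge n\}\cup\{\infty_\varepsilon\}$ have the finite intersection property and empty intersection. Hence $\Spc(\cat K)$ is not quasicompact.
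\end{example}

In the symmetric case there is no restriction on size. Our second result shows that here the restriction is necessary.

\begin{maintheorem}\label{t:B}
There is a semispectral space $X$ of weight $\aleph_2$ with the following properties.
\begin{enumerate}
\item Its lattice of open sets is not isomorphic to the lattice of ideals of any monoidal triangulated category, rigid or not.
\item It is not homeomorphic to $\Spc(\cat K)^{\nu}$ for any monoidal triangulated category $\cat K$ all of whose supports are quasicompact in $\Spc(\cat K)^{\nu}$.
\end{enumerate}
\end{maintheorem}

The hypothesis in (2) holds for rigid categories, and more generally for those with compact detection in the sense of \cite{DM}. Both theorems are proved in ZFC. We do not characterize the spaces of weight greater than $\aleph_1$ that occur, but we show that no first-order condition on the semilattice of quasicompact open sets, even an infinitary one, can do so (Corollary~\ref{c:logic}).

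The same threshold is known from representation problems in lattice theory. Bergman realized every countable distributive semilattice as the finitely generated ideals of a locally matricial algebra; see \cite{GW}. Wehrung showed that size $\aleph_1$ can be reached with regular rings \cite{W00} but not with locally matricial algebras \cite{W04}, and counterexamples of size $\aleph_2$ appear in \cite{W98,PTW,RTW}. We borrow two tools from that subject. One is induction over a ladder, due to Ditor and Dobbertin \cite{Ditor,Dobbertin}. The other is Wehrung's use of Kuratowski's free set theorem \cite{W98}. What we add is a construction of group actions that can be carried out along a ladder, and the observation that tensor products force a uniform refinement property like those of \cite{PTW}.

\subsection*{Outline}
Section~\ref{s:actions} contains an amalgamation result for minimal actions on Stone spaces. Section~\ref{s:semilattices} sets up noncommutative tensor triangular geometry in terms of semilattices. We prove Theorem~\ref{t:A} in Section~\ref{s:crossed} and Theorem~\ref{t:B} in Section~\ref{s:obstruction}; either section can be read without the other. Appendix~\ref{s:appendix} gives proofs of the two known combinatorial facts that we use.

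\section{Actions on Stone spaces}\label{s:actions}

A \emph{Stone space} is a totally disconnected compact Hausdorff space. All groups are discrete and act by homeomorphisms.

\subsection{Minimal extensions}

\begin{definition}
Let $G$ be a countable group. A \emph{$G$-system} is a nonempty metrizable Stone space with an action of $G$. It is \emph{minimal} if the translates of any nonempty open set cover it.
\end{definition}

Every system is covered by a minimal one once we enlarge the group.

\begin{lemma}\label{l:minimal}
For every $G$-system $Q$, there are a minimal $(G*\ZZ)$-system $P$ and a $G$-equivariant continuous surjection $P\to Q$.
\end{lemma}

\begin{proof}
Put $P=Q\times\{0,1\}^{\NN}$, with $G$ acting on the first factor. This is a nonempty metrizable Stone space without isolated points, so it is homeomorphic to $\ZZ_2$ by Brouwer's characterization of the Cantor set. Let the generator of $\ZZ$ act through such a homeomorphism as $t\mapsto t+1$. The action of $\ZZ$ alone is then minimal.
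\end{proof}

\subsection{Amalgamation}

The next lemma is a form of coinduction along the Bass--Serre tree.

\begin{lemma}\label{l:tree}
Let $G_0\to G_1$ and $G_0\to G_2$ be injective homomorphisms of countable groups, and put $H=G_1*_{G_0}G_2$. Let $P_n$ be a $G_n$-system for $n=0,1,2$, and let $q_n\colon P_n\to P_0$ be $G_0$-equivariant continuous surjections for $n=1,2$. Then there are an $H$-system $Q$ and $G_n$-equivariant continuous surjections $r_n\colon Q\to P_n$ with $q_1r_1=q_2r_2$.
\end{lemma}

\begin{proof}
Let $Q\subset P_1^H\times P_2^H$ be the closed subspace of pairs $(f_1,f_2)$ satisfying
\[
q_1f_1=q_2f_2,\qquad f_n(gh)=g f_n(h)\quad(n=1,2,\ g\in G_n,\ h\in H).
\]
The group $H$ acts on $Q$ by $(h'f_n)(h)=f_n(hh')$. The maps $r_n(f_1,f_2)=f_n(1)$ are $G_n$-equivariant and satisfy $q_1r_1=q_2r_2$.

It remains to show that $r_1$ and $r_2$ are surjective, which also shows that $Q$ is nonempty. By symmetry we only treat $r_1$. Consider the graph with vertex set $(G_1\backslash H)\sqcup(G_2\backslash H)$ in which each coset $G_0h$ is an edge joining $G_1h$ to $G_2h$. This graph is a tree \cite[I.4.1, Theorem~7]{Serre}.

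On a coset $G_nh$, an equivariant function $f_n$ is determined by its value at one point, and that value is arbitrary. On a coset $G_0h$, the equation $q_1f_1=q_2f_2$ holds as soon as it holds at one point. Given $p\in P_1$, define $f_1$ on the vertex $G_1$ by $f_1(1)=p$, and proceed by induction on the distance from this vertex. Each new vertex $G_nh$ is joined to the vertices already treated by exactly one edge, which we may write as $G_0h$. Since $q_n$ is surjective, we can choose $f_n(h)$ so that $q_1f_1(h)=q_2f_2(h)$. The result is a point of $Q$ lying over $p$.
\end{proof}

The two lemmas together give the following.

\begin{proposition}\label{p:amalgam}
In the situation of Lemma~\ref{l:tree}, put $G=(G_1*_{G_0}G_2)*\ZZ$. Then there are a minimal $G$-system $P$ and $G_n$-equivariant continuous surjections $r_n\colon P\to P_n$ with $q_1r_1=q_2r_2$.
\end{proposition}

Note that $G$ is countable, contains $G_1$ and $G_2$, and does not depend on the systems $P_n$.

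\section{Semilattices in noncommutative tensor triangular geometry}\label{s:semilattices}

This section contains no new results. It fixes the language used in both proofs.

\subsection{Conventions}\label{ss:setting}

A \emph{monoidal triangulated category} is an essentially small triangulated category with a monoidal structure that is exact in each variable. No braiding is assumed. It is \emph{rigid} if every object has a left and a right dual.

An \emph{ideal} of such a category $\cat K$ is a thick subcategory stable under tensoring with any object on either side. We write $\Idl(\cat K)$ for the lattice of ideals, $\langle-\rangle$ for the ideal generated, and $\thick(-)$ for the thick subcategory generated. By exactness of the tensor product, the join of a family of ideals is the thick subcategory generated by their union. The lattice $\Idl(\cat K)$ is algebraic, and its compact elements are the principal ideals $\langle a\rangle$.

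A proper ideal $\cat P$ is \emph{prime} if $\cat I\otimes\cat J\subset\cat P$ implies $\cat I\subset\cat P$ or $\cat J\subset\cat P$ for all ideals $\cat I$ and $\cat J$. Maximal proper ideals are prime, so every proper ideal lies in a prime. The \emph{support} of an object $a$ is the set $\supp(a)$ of primes that do not contain $a$. The supports form a basis for a topology on the set of primes, and $\Spc(\cat K)^{\nu}$ denotes the resulting space \cite{DM}. For symmetric $\cat K$ it is the Hochster dual of the Balmer spectrum.

\subsection{Stone duality for semilattices}

For a space $X$, let $\Op(X)$ denote its lattice of open sets. A sober space is recovered from $\Op(X)$ as the space of its meet-prime elements. An arbitrary space has a sobrification with the same lattice of open sets.

A \emph{semilattice} is a poset with finite joins, including a least element $0$. Stone duality identifies semispectral spaces, up to homeomorphism, with distributive semilattices having a greatest element, and also with distributive algebraic lattices whose greatest element is compact \cite[Section~II.5]{Gratzer}. The semilattice attached to $X$ consists of its quasicompact open sets. Each of these is a finite union of members of any given basis. Hence, for an infinite cardinal $\kappa$, the weight of $X$ is at most $\kappa$ if and only if $X$ has at most $\kappa$ quasicompact open sets.

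\begin{proposition}[cf.\ \cite{GS,DM}]\label{p:rigid}
Let $\cat K$ be a rigid monoidal triangulated category. Then $\Spc(\cat K)^{\nu}$ is semispectral, and $\cat I\mapsto\bigcup_{a\in\cat I}\supp(a)$ is an isomorphism
\[
\Idl(\cat K)\simeq\Op(\Spc(\cat K)^{\nu})
\]
under which principal ideals correspond to quasicompact open sets. In particular, if $\Idl(\cat K)\simeq\Op(X)$ for a sober space $X$, then $\Spc(\cat K)^{\nu}\simeq X$.
\end{proposition}

\begin{proof}
Every object $a$ is a retract of $a\otimes a^{\vee}\otimes a$, so $\cat I\cap\cat J=\langle\cat I\otimes\cat J\rangle$ for all ideals $\cat I$ and $\cat J$. The right-hand side preserves joins in each variable. Thus $\Idl(\cat K)$ is a distributive algebraic lattice whose meet-prime elements are the prime ideals. Its greatest element $\langle\unit\rangle$ is compact. The claims now follow from Stone duality.
\end{proof}

\subsection{Two-sided semisupports}

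The following notion is Aoki's semisupport \cite[Subsection~3.4]{Aoki}, with one condition on the tensor product added.

\begin{definition}\label{d:semisupport}
A \emph{two-sided semisupport} on a monoidal triangulated category $\cat K$ is a function $s$ from the objects of $\cat K$ to a semilattice with the following properties.
\begin{enumerate}
\item We have $s(0)=0$ and $s(a\oplus b)=s(a)\vee s(b)$.
\item For every exact triangle $a\to b\to c\to\Sigma a$, each of $s(a)$, $s(b)$, $s(c)$ is at most the join of the other two.
\item We have $s(a\otimes b)\le s(a)$ and $s(a\otimes b)\le s(b)$.
\end{enumerate}
\end{definition}

Both $a\mapsto\langle a\rangle$ and $a\mapsto\supp(a)$ are examples. If $s$ takes values in subsets of a set $X$, ordered by inclusion, then $\{a\mid s(a)\subset U\}$ is an ideal for every $U\subset X$.

\begin{definition}
Let $X$ be a space and $\cat T$ a monoidal triangulated category. A map $\varphi\colon X\to\Idl(\cat T)$ is \emph{continuous} if the set
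\[
s_\varphi(t)=\{x\in X\mid t\in\varphi(x)\}
\]
is open for every $t\in\cat T$. We write $\Cont(X,\Idl(\cat T))$ for the poset of continuous maps, ordered pointwise.
\end{definition}

\begin{lemma}\label{l:continuous}
In this situation, the following hold.
\begin{enumerate}
\item The assignment $\varphi\mapsto s_\varphi$ is a bijection from $\Cont(X,\Idl(\cat T))$ to the set of two-sided semisupports on $\cat T$ with values in $\Op(X)^{\op}$. We have $\varphi\le\varphi'$ if and only if $s_\varphi(t)\subset s_{\varphi'}(t)$ for all $t$.
\item If $\cat T$ is rigid, then $\Cont(X,\Idl(\cat T))\simeq\Op(X\times\Spc(\cat T)^{\nu})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $s$ with values in $\Op(X)^{\op}$, the conditions of Definition~\ref{d:semisupport} say exactly that $\{t\mid x\in s(t)\}$ is an ideal for each $x\in X$. This gives (1).

For (2), put $Y=\Spc(\cat T)^{\nu}$. By Proposition~\ref{p:rigid}, a continuous map is a family $(W_x)_{x\in X}$ of open subsets of $Y$ such that $\{x\mid C\subset W_x\}$ is open for every quasicompact open $C\subset Y$. The slices of an open subset of $X\times Y$ form such a family by the tube lemma. Conversely, such a family defines an open subset of $X\times Y$, because the sets $C$ form a basis of $Y$.
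\end{proof}

\section{Tensor triangular geometry of crossed products}\label{s:crossed}

Here we prove Theorem~\ref{t:A}.

\subsection{Ideals of a crossed product}

Let $\cat T$ be a monoidal triangulated category and $G$ a group acting on a Stone space $P$.

Let $\cat T^P$ be the category whose objects and morphisms are the locally constant functions from $P$ to the objects and morphisms of $\cat T$. The shift, the exact triangles and the tensor product are defined pointwise. The functions that are constant on each member of a given finite clopen partition form a finite power of $\cat T$, and $\cat T^P$ is the directed union of these subcategories. Hence it is a monoidal triangulated category. The group $G$ acts on it by $(ga)(p)=a(g^{-1}p)$.

\begin{definition}[see {\cite[Section~5]{HV}}]
The \emph{crossed product} $\cat T^P\rtimes G$ is the triangulated category $\bigoplus_{g\in G}\cat T^P$. Its objects are the families $a=(a_g)_{g\in G}$ with almost all $a_g$ zero, and its tensor product is given by
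\[
(a\otimes b)_g=\bigoplus_{hh'=g}a_h\otimes hb_{h'}.
\]
\end{definition}

For $t\in\cat T$ and a clopen set $V\subset P$, let $t_V$ be the object concentrated in the neutral degree that equals $t$ on $V$ and $0$ elsewhere. Let $[g]$ be the constant function $\unit$ placed in degree $g$. Then $[g]$ is invertible with inverse $[g^{-1}]$, and
\begin{equation}\label{eq:conj}
[g]\otimes t_V\otimes[g^{-1}]\simeq t_{gV}.
\end{equation}
Every object $a$ is a finite direct sum of objects $t_V\otimes[g]$, where $a_g$ is constant on $V$ with value $t$.

\begin{remark}\label{r:inherit}
The functor $t\mapsto t_P$ is exact and monoidal. If $\cat T$ is rigid, then so is $\cat T^P\rtimes G$, because the objects $t_V$ and $[g]$ have duals. Idempotent completeness, $k$-linearity and the splitting of all exact triangles are also inherited, since they pass to finite powers, directed unions and direct sums.
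\end{remark}

\begin{proposition}\label{p:crossed}
The lattice $\Idl(\cat T^P\rtimes G)$ is isomorphic to the poset of $G$-invariant continuous maps $P\to\Idl(\cat T)$.
\end{proposition}

For the trivial group and $\mathbb E_2$-monoidal coefficients, the corresponding statement on spectra is the Stone space case of \cite[Theorem~II]{Aoki}. The passage to invariant ideals is as in \cite{HV}. We give a direct proof.

\begin{proof}
For an invariant continuous map $\varphi$, put
\[
\cat I_\varphi=\{a\mid a_g(p)\in\varphi(p)\text{ for all }g\in G\text{ and }p\in P\}.
\]
This is a thick subcategory. It is an ideal because
\[
(a\otimes b)_g(p)=\bigoplus_{hh'=g}a_h(p)\otimes b_{h'}(h^{-1}p)
\]
and $\varphi(h^{-1}p)=\varphi(p)$.

Conversely, let $\cat I$ be an ideal. For a clopen set $V$, the class $\{t\mid t_V\in\cat I\}$ is an ideal of $\cat T$. Indeed, $t\mapsto t_V$ is exact, and we have $(u\otimes t)_V\simeq u_P\otimes t_V$ and $(t\otimes u)_V\simeq t_V\otimes u_P$. This ideal grows as $V$ shrinks, since $t_{V'}$ is a summand of $t_V$ for $V'\subset V$. Therefore
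\[
\varphi_{\cat I}(p)=\{t\mid t_V\in\cat I\text{ for some clopen neighborhood }V\text{ of }p\}
\]
is an ideal of $\cat T$. The map $\varphi_{\cat I}$ is continuous by construction and invariant by \eqref{eq:conj}.

Both constructions preserve the order. We have $t_V\in\cat I_\varphi$ if and only if $V\subset s_\varphi(t)$. Since $s_\varphi(t)$ is open, it follows that $\varphi_{\cat I_\varphi}=\varphi$.

To see that $\cat I_{\varphi_{\cat I}}=\cat I$, it suffices to compare the objects of the form $t_V$ in the two ideals, by the decomposition above. If $t_V\in\cat I$, then $t\in\varphi_{\cat I}(p)$ for all $p\in V$, so $t_V\in\cat I_{\varphi_{\cat I}}$. If $t\in\varphi_{\cat I}(p)$ for all $p\in V$, then by compactness $V$ has a finite clopen partition $(V_n)$ with every $t_{V_n}\in\cat I$, and so $t_V\in\cat I$.
\end{proof}

\subsection{The realization theorem}

We write $\Op(P)^G$ for the lattice of invariant open subsets of $P$. The main work lies in the following statement, whose proof is postponed to Subsection~\ref{ss:postponed}.

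\begin{theorem}\label{t:action}
Let $X$ be a semispectral space of weight at most $\aleph_1$. Then there is a group $G$ acting on a Stone space $P$ such that $\Op(P)^G\simeq\Op(X)$. If $X$ is second countable, then $G$ can be taken countable and $P$ metrizable.
\end{theorem}

\begin{example}
For the space of Example~\ref{e:double}, we can take $P=(\NN\cup\{\infty\})\times\{0,1\}$ and $G=\bigoplus_{\NN}\ZZ/2$. The $n$th generator exchanges $(n,0)$ with $(n,1)$ and fixes all other points.
\end{example}

\begin{corollary}\label{c:coefficients}
For $X$, $G$ and $P$ as in Theorem~\ref{t:action} and any monoidal triangulated category $\cat T$, we have
\[
\Idl(\cat T^P\rtimes G)\simeq\Cont(X,\Idl(\cat T)).
\]
\end{corollary}

\begin{proof}
A continuous map $\varphi\colon P\to\Idl(\cat T)$ is invariant if and only if every $s_\varphi(t)$ is invariant. By Proposition~\ref{p:crossed} and Lemma~\ref{l:continuous}(1), the left-hand side is therefore described by the two-sided semisupports on $\cat T$ with values in $(\Op(P)^G)^{\op}$. The right-hand side is described in the same way by those with values in $\Op(X)^{\op}$.
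\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
For (2), put $\cat K=\cat T^P\rtimes G$, which is rigid by Remark~\ref{r:inherit}. Corollary~\ref{c:coefficients} and Lemma~\ref{l:continuous}(2) give $\Idl(\cat K)\simeq\Op(X\times\Spc(\cat T)^{\nu})$. A product of sober spaces is sober, so Proposition~\ref{p:rigid} yields the homeomorphism.

For (1), let $\cat T$ be the bounded derived category of finite-dimensional $k$-vector spaces. Its spectrum is a point, and the remaining properties follow from Remark~\ref{r:inherit}.
\end{proof}

\subsection{Construction of the action}\label{ss:postponed}

We now prove Theorem~\ref{t:action}. If $X$ is empty we take $P$ empty, so assume that it is not.

Fix a ladder $I$ (Definition~\ref{d:ladder}) and a family $(W_i)_{i\in I}$ in which every quasicompact open subset of $X$ occurs. This is possible by Lemma~\ref{l:ladder}. If $X$ is second countable, we take $I=\NN$. Every element of $I$ has only finitely many elements below it, so we may argue by recursion on $I$.

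The first step approximates $X$ by finite sets.

\begin{lemma}\label{l:finite}
There are pairwise disjoint finite sets $Y_i$ for $i\in I$, and for each $y\in Y_i$ a quasicompact open set $U_y\subset X$ and a point $x_y\in U_y$, with the following properties. Let $\cat W_i$ be the family consisting of $X$, $W_i$, and the sets $U_{y'}$ for $y'\in Y_j$ and $j<i$.
\begin{enumerate}
\item[(a)] If $y\in Y_i$, $W\in\cat W_i$ and $x_y\in W$, then $U_y\subset W$.
\item[(b)] Each $W\in\cat W_i$ is the union of those $U_y$ with $y\in Y_i$ that it contains.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the data are given for all $j<i$. Then $\cat W_i$ is finite. For each $x\in X$, choose a quasicompact open neighborhood $U(x)$ of $x$ contained in all members of $\cat W_i$ that contain $x$. Each $W\in\cat W_i$ is the union of the sets $U(x)$ with $x\in W$, and hence of finitely many of them. Let $Y_i$ index the finitely many pairs $(x,U(x))$ obtained in this way.
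\end{proof}

For $j<i$ and $y\in Y_i$, put
\[
Y_j(y)=\{y'\in Y_j\mid U_y\subset U_{y'}\}=\{y'\in Y_j\mid x_y\in U_{y'}\}.
\]
The two descriptions agree by (a). This set is nonempty, since the $U_{y'}$ with $y'\in Y_j$ cover $X$ by (b).

\begin{lemma}\label{l:transitive}
For $l<j<i$ and $y\in Y_i$, we have $Y_l(y)=\bigcup_{y'\in Y_j(y)}Y_l(y')$.
\end{lemma}

\begin{proof}
The right-hand side is clearly contained in the left-hand side. Let $y''\in Y_l(y)$. Then $x_y\in U_{y''}$ and $U_{y''}\in\cat W_j$. By (b), there is $y'\in Y_j$ with $x_y\in U_{y'}\subset U_{y''}$. This means that $y'\in Y_j(y)$ and $y''\in Y_l(y')$.
\end{proof}

The second step replaces each element of $Y_i$ by a minimal system.

\begin{lemma}\label{l:tower}
There are countable groups $G_i$ for $i\in I$ and minimal $G_i$-systems $P_y$ for $y\in Y_i$ with the following property. Put $P_i=\coprod_{y\in Y_i}P_y$. For $j<i$ there are injective homomorphisms $G_j\to G_i$ and $G_j$-equivariant continuous maps $\pi_{ij}\colon P_i\to P_j$, both compatible with composition, such that
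\begin{equation}\label{eq:image}
\pi_{ij}(P_y)=\coprod_{y'\in Y_j(y)}P_{y'}\qquad\text{for every }y\in Y_i .
\end{equation}
\end{lemma}

\begin{proof}
We write $\pi_{jj}$ for the identity of $P_j$. For the least element of $I$, take the trivial group and one-point systems.

Let $i$ be any other element, and suppose that everything is constructed below $i$. Choose $j,k<i$ such that every element strictly below $i$ is at most $j$ or at most $k$. Put $l=j\wedge k$ and
\[
G_i=(G_j*_{G_l}G_k)*\ZZ .
\]

Fix $y\in Y_i$. For $m<i$, let $P_m(y)=\coprod_{y'\in Y_m(y)}P_{y'}$, which is a $G_m$-system. Lemma~\ref{l:transitive} and the known cases of \eqref{eq:image} give
\begin{equation}\label{eq:onto}
\pi_{mm'}(P_m(y))=P_{m'}(y)\qquad\text{for }m'\le m<i .
\end{equation}
In particular, we have $G_l$-equivariant surjections $P_j(y)\to P_l(y)\leftarrow P_k(y)$. Proposition~\ref{p:amalgam} provides a minimal $G_i$-system $P_y$ with equivariant surjections onto $P_j(y)$ and $P_k(y)$ that agree over $P_l(y)$. Letting $y$ vary, we obtain maps $\pi_{ij}$ and $\pi_{ik}$ with $\pi_{jl}\pi_{ij}=\pi_{kl}\pi_{ik}$.

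Define $\pi_{im}=\pi_{jm}\pi_{ij}$ for $m\le j$ and $\pi_{im}=\pi_{km}\pi_{ik}$ for $m\le k$. If both definitions apply, then $m\le l$, so they agree. The homomorphisms $G_m\to G_i$ are defined in the same way. Compatibility with composition is immediate, and \eqref{eq:image} follows from \eqref{eq:onto}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:action}]
Put $G=\varinjlim_i G_i$ and $P=\varprojlim_i P_i$. An element of $G_j$ acts compatibly on all $P_i$ with $i\ge j$, and these indices are cofinal. Hence $G$ acts on the Stone space $P$, and each projection $\pi_i\colon P\to P_i$ is $G_i$-equivariant. If $I=\NN$, then $G$ is countable and $P$ is metrizable.

By (b), every $y'\in Y_j$ belongs to $Y_j(y)$ for some $y\in Y_i$ whenever $j<i$. So the maps $\pi_{ij}$ are surjective, and by compactness so are the $\pi_i$. Consequently every clopen set $B\subset P$ is, for all large $i$, the preimage of a unique clopen set $B_i\subset P_i$. We define
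\[
\mu(B)=\bigcup\{U_y\mid y\in Y_i,\ B_i\cap P_y\ne\emptyset\}.
\]
This does not depend on $i$. Indeed, let $j<i$ be such that $B_j$ is defined. By \eqref{eq:image}, the set $B_i=\pi_{ij}^{-1}(B_j)$ meets $P_y$ if and only if $U_y\subset U_{y'}$ for some $y'\in Y_j$ such that $B_j$ meets $P_{y'}$. The two unions are then equal by (b).

The map $\mu$ takes values in quasicompact open sets and preserves finite unions. It is $G$-invariant, because $G_i$ preserves each $P_y$ with $y\in Y_i$. Every quasicompact open set is a value of $\mu$: by (b), the set $W_i$ is the value on the preimage of $\coprod_{U_y\subset W_i}P_y$, where $y$ runs over $Y_i$. We claim moreover that
\begin{equation}\label{eq:compare}
\mu(B)\subset\mu(B')\quad\text{implies}\quad B\subset G\cdot B'.
\end{equation}

To prove this, choose $j$ such that $B_j$ and $B'_j$ are defined, and choose $i>j$. Suppose that $B_i$ meets $P_y$. Then $x_y\in\mu(B)\subset\mu(B')$. Computing $\mu(B')$ at stage $j$, we find $y'\in Y_j$ such that $x_y\in U_{y'}$ and $B'_j$ meets $P_{y'}$. Thus $y'\in Y_j(y)$, and $B'_i$ meets $P_y$ by \eqref{eq:image}. Since $P_y$ is minimal, it is contained in $G_i\cdot B'_i$. This proves $B_i\subset G_i\cdot B'_i$, and taking preimages gives \eqref{eq:compare}.

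Finally, with $B$ running over clopen subsets of $P$, define order-preserving maps
\begin{align*}
\Phi&\colon\Op(P)^G\to\Op(X),&\Phi(O)&=\bigcup_{B\subset O}\mu(B),\\
\Psi&\colon\Op(X)\to\Op(P)^G,&\Psi(U)&=\bigcup_{\mu(B)\subset U}B.
\end{align*}
A clopen subset of $\Psi(U)$ is covered by finitely many clopen sets $B$ with $\mu(B)\subset U$, so $\Phi\Psi(U)\subset U$. Equality holds because the values of $\mu$ form a basis of $X$.

It is clear that $O\subset\Psi\Phi(O)$. Conversely, suppose that $\mu(B)\subset\Phi(O)$. The union defining $\Phi(O)$ is directed and $\mu(B)$ is quasicompact, so $\mu(B)\subset\mu(B')$ for some clopen $B'\subset O$. By \eqref{eq:compare} and the invariance of $O$, we get $B\subset O$. Hence $\Phi$ and $\Psi$ are mutually inverse.
\end{proof}

\section{An obstruction in weight $\aleph_2$}\label{s:obstruction}

This section contains the proof of Theorem~\ref{t:B}. The idea is that three objects cannot receive pairwise different colors when only two colors are available.

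\subsection{A space of colorings}

The space below is modeled on the congruence lattices of free lattices in the variety generated by the diamond $M_3$, which are studied in \cite{PTW}. We construct it directly and use no result from that paper.

Put $A=\{0,1,\alpha,\beta,\gamma\}$, and call $\alpha$, $\beta$, $\gamma$ the \emph{letters}. For a function $f$ with values in $A$, let $L(f)$ be the set of letters in its image.

\begin{definition}
A \emph{resolution} of $f\colon J\to A$ is a function of the form $\sigma\circ f\colon J\to\{0,1\}$, where $\sigma\colon A\to\{0,1\}$ fixes $0$ and $1$ and is injective on $L(f)$.
\end{definition}

A function has a resolution if and only if it uses at most two letters. A function without letters is its own unique resolution. We will use the following two properties.

\begin{lemma}\label{l:resolution}
Let $f\colon J\to A$ be a function and $J_0\subset J$ a subset.
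\begin{enumerate}
\item Every resolution of $f$ restricts to a resolution of $f|_{J_0}$.
\item If $|L(f)|\le2$, then every resolution of $f|_{J_0}$ extends to a resolution of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), an injection $L(f|_{J_0})\to\{0,1\}$ extends to an injection $L(f)\to\{0,1\}$.
\end{proof}

\begin{definition}
For an infinite set $\Omega$, let $X_\Omega$ be the set of functions $f\colon\Omega\to A$ that use either no letter or all three letters. For a finite subset $J\subset\Omega$, a function $c\colon J\to\{0,1\}$, and a function $e\colon J\to A$ with $|L(e)|=3$, put
\begin{align*}
U(c)&=\{f\in X_\Omega\mid c\text{ is a resolution of }f|_J\},\\
V(e)&=\{f\in X_\Omega\mid f|_J=e\}.
\end{align*}
We call these the \emph{basic sets} with domain $J$. A subset of $X_\Omega$ is \emph{defined over} a finite set $J$ if it is a union of basic sets whose domains lie in $J$.
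\end{definition}

\begin{lemma}\label{l:space}
The basic sets form a basis for a topology on $X_\Omega$. Each of them is quasicompact, and so is $X_\Omega$.
\end{lemma}

\begin{proof}
If $f\in X_\Omega$ uses no letter, then the basic sets containing it are the sets $U(f|_J)$. These decrease as $J$ grows, by Lemma~\ref{l:resolution}(1). If $f$ uses three letters, then every basic set containing $f$ contains $V(f|_J)$ for all large $J$. So the basic sets form a basis, and we have described a neighborhood basis of each point.

The set $V(e)$ is a closed subset of the product space $A^\Omega$ and carries the induced topology. Hence it is quasicompact.

Next, let $c$ have domain $J$, and let $\cat U$ be an ultrafilter on $U(c)$. Let $f$ be its limit in the product space $A^\Omega$. For each finite $J'$, we have $f'|_{J'}=f|_{J'}$ for $\cat U$-almost all $f'$. In particular, $c$ is a resolution of $f|_J$. If $f$ uses three letters, then $f\in U(c)$ and $\cat U$ converges to $f$ in $X_\Omega$. Otherwise, $c$ extends to a resolution $c'\colon\Omega\to\{0,1\}$ of $f$ by Lemma~\ref{l:resolution}(2), and $c'\in U(c)$. For each finite $J'$, the function $c'|_{J'}$ is a resolution of $f|_{J'}$, so $\cat U$-almost all $f'$ lie in $U(c'|_{J'})$. Thus $\cat U$ converges to $c'$. This shows that $U(c)$ is quasicompact.

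Finally, $X_\Omega$ is the set $U(c)$ for the empty function $c$.
\end{proof}

It follows that the sobrification of $X_\Omega$ is semispectral of weight $|\Omega|$, and that every quasicompact open subset of $X_\Omega$ is defined over some finite set.

For $i\in\Omega$ and $\varepsilon\in\{0,1\}$, let $U_i^\varepsilon$ be the basic set $U(c)$ of the function $c\colon\{i\}\to\{0,1\}$ with value $\varepsilon$. It consists of the points $f$ with $f(i)\ne1-\varepsilon$. In particular, $U_i^0\cup U_i^1=X_\Omega$.

\begin{lemma}\label{l:avoid}
Let $W\subset U_i^\varepsilon\cap U_j^\varepsilon$ be defined over a finite set $J$ containing $i$ and $j$. Suppose that $f\in X_\Omega$ takes two distinct letters as values at $i$ and $j$, and that $f|_J$ does not use the third letter. Then $f\notin W$.
\end{lemma}

\begin{proof}
Suppose that $f\in W$. Then $f$ lies in a basic set contained in $W$ with domain $J_0\subset J$. As $f|_J$ uses only two letters, this set has the form $U(c)$, where $c$ is a resolution of $f|_{J_0}$. Extend $c$ to a resolution of $f|_J$, and then arbitrarily to a function $c'\colon\Omega\to\{0,1\}$. We have $c'\in U(c)\subset W$, so $c'(i)=\varepsilon=c'(j)$. But a resolution of $f|_J$ takes different values at $i$ and $j$.
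\end{proof}

\subsection{The nonexistence theorem}

\begin{theorem}\label{t:obstruction}
Suppose that $|\Omega|\ge\aleph_2$. Then there is no monoidal triangulated category $\cat K$ with a two-sided semisupport $s$, valued in the quasicompact open subsets of $X_\Omega$, that satisfies the following conditions.
\begin{enumerate}
\item We have $s(\unit)=X_\Omega$.
\item For every $i\in\Omega$, the ideals $\{a\mid s(a)\subset U_i^0\}$ and $\{a\mid s(a)\subset U_i^1\}$ together generate $\cat K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\cat K$ and $s$ exist. The join of two ideals is the thick subcategory generated by their union. So by (2) there are objects $a_i^\varepsilon$ with
\[
s(a_i^\varepsilon)\subset U_i^\varepsilon,\qquad \unit\in\thick(a_i^0,a_i^1).
\]
By exactness of the tensor product, for all objects $u$ and $v$ we have
\begin{equation}\label{eq:insert}
u\otimes v\in\thick(u\otimes a_i^0\otimes v,\ u\otimes a_i^1\otimes v).
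\end{equation}

For distinct $i,j\in\Omega$, the set $s(a_i^\varepsilon\otimes a_j^\varepsilon)$ is a quasicompact open subset of $U_i^\varepsilon\cap U_j^\varepsilon$. Choose a finite set $F(\{i,j\})$ containing $i$ and $j$ over which the four sets $s(a_i^\varepsilon\otimes a_j^\varepsilon)$ and $s(a_j^\varepsilon\otimes a_i^\varepsilon)$ are defined. By Lemma~\ref{l:kuratowski}, there are distinct $i,j,k\in\Omega$ such that none of them lies in the set attached by $F$ to the other two.

Define $f\in X_\Omega$ by $f(i)=\alpha$, $f(j)=\beta$, $f(k)=\gamma$, and $f=0$ elsewhere. Then
\[
\cat J=\{a\mid f\notin s(a)\}
\]
is an ideal, and it is proper by (1). By Lemma~\ref{l:avoid}, it contains
\begin{equation}\label{eq:pairs}
a_i^\varepsilon\otimes a_j^\varepsilon,\qquad a_j^\varepsilon\otimes a_k^\varepsilon,\qquad a_i^\varepsilon\otimes a_k^\varepsilon\qquad(\varepsilon=0,1).
\end{equation}

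Now let $\varepsilon\ne\varepsilon'$. Every $\delta\in\{0,1\}$ equals $\varepsilon$ or $\varepsilon'$. Hence $a_i^\varepsilon\otimes a_j^\delta\otimes a_k^{\varepsilon'}$ has one of the objects \eqref{eq:pairs} as a tensor factor, and it lies in $\cat J$. By \eqref{eq:insert} applied to the index $j$, we get $a_i^\varepsilon\otimes a_k^{\varepsilon'}\in\cat J$.

Thus $\cat J$ contains all four products $a_i^\varepsilon\otimes a_k^{\varepsilon'}$. Applying \eqref{eq:insert} to the index $k$ gives $a_i^0,a_i^1\in\cat J$. Therefore $\unit\in\cat J$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Let $X$ be the sobrification of $X_\Omega$ for a set $\Omega$ of cardinality $\aleph_2$. We identify $\Op(X)$ with $\Op(X_\Omega)$.

For (1), suppose that $\theta\colon\Idl(\cat K)\to\Op(X)$ is an isomorphism. It preserves compact elements, so $s(a)=\theta(\langle a\rangle)$ is a two-sided semisupport valued in quasicompact open sets, and $s(\unit)=X$. The ideal $\{a\mid s(a)\subset U_i^\varepsilon\}$ is $\theta^{-1}(U_i^\varepsilon)$. For each $i$ these two ideals have join $\cat K$, contradicting Theorem~\ref{t:obstruction}.

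For (2), suppose that $X\simeq\Spc(\cat K)^{\nu}$ and that all supports are quasicompact. We take $s=\supp$. The supports form a basis that is closed under finite unions, so each $U_i^\varepsilon$ is the support of an object $a_i^\varepsilon$. Since $U_i^0\cup U_i^1=X$, no prime ideal contains both $a_i^0$ and $a_i^1$. Hence these two objects generate $\cat K$ as an ideal, which again contradicts Theorem~\ref{t:obstruction}.
\end{proof}

The two main theorems together restrict the form that a description in all cardinalities could take.

\begin{corollary}\label{c:logic}
The class of semilattices isomorphic to the semilattice of principal ideals of some rigid monoidal triangulated category cannot be axiomatized by sentences of the infinitary logic $L_{\infty\omega}$.
\end{corollary}

\begin{proof}
Let $S_\Omega$ be the semilattice of quasicompact open subsets of $X_\Omega$. It belongs to the class for $\Omega=\NN$ by Theorem~\ref{t:A}, and it does not for $|\Omega|=\aleph_2$ by Theorem~\ref{t:B}. By Karp's theorem \cite{Karp}, two structures joined by a back-and-forth system of partial isomorphisms satisfy the same sentences of $L_{\infty\omega}$. So it suffices to find such a system between $S_\Omega$ and $S_{\Omega'}$ for infinite sets $\Omega$ and $\Omega'$.

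Let $S_\Omega(J)\subset S_\Omega$ consist of the sets defined over a finite subset $J$. The restriction map $X_\Omega\to A^J$ is surjective. It identifies $S_\Omega(J)$ with a family of subsets of $A^J$ that does not depend on $\Omega$. Hence a bijection between finite subsets $J\subset\Omega$ and $J'\subset\Omega'$ induces an isomorphism $S_\Omega(J)\simeq S_{\Omega'}(J')$, compatibly with extension of the bijection. Such a bijection can be extended to include any given finite subset on either side, and $S_\Omega$ is the union of the $S_\Omega(J)$. These isomorphisms form the required system.
\end{proof}

\begin{question}
Is every semispectral space homeomorphic to $\Spc(\cat K)^{\nu}$ for some monoidal triangulated category $\cat K$, if $\cat K$ is not required to be rigid? By Theorem~\ref{t:B}, a category realizing the space constructed above must have an object whose support is not quasicompact.
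\end{question}

\appendix

\section{Combinatorics of $\aleph_1$ and $\aleph_2$}\label{s:appendix}

The two lemmas below are the only places where the cardinals $\aleph_1$ and $\aleph_2$ enter the proofs. The first is due to Ditor \cite{Ditor}; see also \cite{Dobbertin}. The second is a case of Kuratowski's theorem \cite{Kuratowski}.

\begin{definition}\label{d:ladder}
A \emph{ladder} is an infinite directed poset $I$ with a least element and binary meets that satisfies the following conditions.
\begin{enumerate}
\item Every element has only finitely many elements below it.
\item For every element $i$ other than the least one, there are $j,k<i$, possibly equal, such that every element strictly below $i$ is at most $j$ or at most $k$.
\end{enumerate}
\end{definition}

For example, $\NN$ is a ladder. A ladder has no maximal element, since it is infinite and directed and satisfies (1).

\begin{lemma}\label{l:ladder}
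There is a ladder of cardinality $\aleph_1$.
\end{lemma}

\begin{proof}
We construct a strictly increasing chain $(I_\xi)_{\xi<\omega_1}$ of countable ladders, each downward closed in the later ones. The union of such a chain is again a ladder. Start with $I_0=\NN$, and take unions at limit ordinals.

Given $I_\xi$, choose a cofinal sequence $a_0\le a_1\le\dotsb$ in it. Form $I_{\xi+1}$ by adding new elements $b_0<b_1<\dotsb$, declaring for $x\in I_\xi$ that $x<b_n$ if and only if $x\le a_n$. The result is directed, and it has binary meets because $x\wedge b_n=x\wedge a_n$ for $x\in I_\xi$. Every element strictly below $b_n$ is at most $a_n$ or, when $n>0$, at most $b_{n-1}$. This gives (2), and (1) follows by induction on $n$.
\end{proof}

\begin{lemma}\label{l:kuratowski}
Let $\Omega$ be a set of cardinality at least $\aleph_2$, and let $F$ assign a finite subset of $\Omega$ to each two-element subset of $\Omega$. Then there are distinct $i,j,k\in\Omega$ with
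\[
i\notin F(\{j,k\}),\qquad j\notin F(\{i,k\}),\qquad k\notin F(\{i,j\}).
\]
\end{lemma}

\begin{proof}
Choose subsets $\Omega_0\subset\Omega_1\subset\Omega$ of cardinalities $\aleph_0$ and $\aleph_1$. First pick $k\in\Omega\setminus\Omega_1$ outside the values of $F$ on all two-element subsets of $\Omega_1$. This excludes only $\aleph_1$ elements. Next pick $j\in\Omega_1\setminus\Omega_0$ outside the countable set $\bigcup_{i\in\Omega_0}F(\{i,k\})$. Finally pick $i\in\Omega_0$ outside the finite set $F(\{j,k\})$.
\end{proof}

\end{document}
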